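# Stiefel–Whitney classes of finite symplectic groups: a proof by characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malik and Spallone proved that, for odd $q$, the ring of Stiefel–Whitney classes of $\mathrm{Sp}(2n,q)$ is detected on the diagonal subgroup $\{\pm1\}^n$. We give a short proof whose only input from the cohomology of $\mathrm{Sp}(2n,q)$ is that restriction to a Sylow 2-subgroup is injective. A single determinant shows that, on this subgroup, the finite and compact symplectic groups have the same virtual real representations up to odd multiples. The proof also identifies the ring for every $n$.

## 1. The theorem

For a finite or compact Lie group $\Gamma$, write $H^*(\Gamma)=H^*(B\Gamma;\mathbb F_2)$. Let $\mathrm{SW}(\Gamma)$ be the subring generated by the Stiefel–Whitney classes of real representations, or equivalently of orthogonal complex representations.

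Let $q$ be a power of an odd prime $p$, and let $G=\mathrm{Sp}(2n,q)$. The diagonal matrices in $G$ with entries $\pm1$ form a subgroup $Z\cong\{\pm1\}^n$, with coordinate characters $\theta_1,\dots,\theta_n$. Then $H^*(Z)=\mathbb F_2[v_1,\dots,v_n]$, where $v_j=w_1(\theta_j)$. Let $\mathcal E_i$ be the $i$th elementary symmetric polynomial in $v_1^4,\dots,v_n^4$.

**Theorem.** *Restriction to $Z$ is an isomorphism*
$$\mathrm{SW}(G)\xrightarrow{\ \sim\ }\mathbb F_2[\mathcal E_1,\dots,\mathcal E_n].$$

**Previous work.** Malik and Spallone [MS, Theorem 1.1] proved that the restriction is injective, with image contained in $\mathbb F_2[\mathcal E_1,\dots,\mathcal E_n]$. They proved equality for $n=1$ in [MS1] and for $n=2$ in [MS]. Theirs is the only proof I know. It uses:

- the theorem that $\mathrm{SL}(2,q)^n$ detects $H^*(G)$ [AM, VII.6.2];
- the cohomology ring of $\mathrm{SL}(2,q)$ and the rank-one theorem of [MS1];
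- a computation with Steenrod squares and Wu's formula for $\mathrm{SL}(2,q)^2$;
- a classification of the orthogonally irreducible representations of direct products;
- the formulas for Chern and Stiefel–Whitney classes of tensor products.

**What is new.** The proof below uses none of these five ingredients and treats all $n$ and $q$ at once. We embed a Sylow 2-subgroup $P$ of $G$ in the compact group $K=\mathrm{Sp}(n)$, for which the theorem is immediate. We then write down an operator that behaves like induction from $P$ to $K$, as though $P$ had odd index in $K$. Surjectivity for all $n$ comes with no further work. (It could also be obtained by combining [MS] with Green's Brauer lift [G].) Section 4 recovers the explicit formulas of [MS].

**Sources of ideas.** Comparing a finite classical group with a compact one through lifting and the $q$th power map goes back to Green [G] and Quillen [Q]. The determinant in Lemma 2 is the classical Bezoutian; see [SSt, EM]. For complex characters, the passage from $G$ to $K$ can also be made through Steinberg's restriction theorem for modular representations [St]; compare [BFKM, §2]. No result of these works is used here.

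## 2. Standard facts

Let $RO(\Gamma)$ be the ring of virtual real representations, regarded as a ring of characters. The Whitney formula $w(\phi+\psi)=w(\phi)w(\psi)$ extends the classes $w_k$ to $RO(\Gamma)$, with values in $\mathrm{SW}(\Gamma)$. Eigenvalues are always counted with multiplicity.

Let $K=\mathrm{Sp}(n)\subset U(2n)$, and let $V$ be its standard representation $\mathbb C^{2n}$, regarded as real of dimension $4n$. Besides the injectivity of restriction to a Sylow 2-subgroup, we use four textbook facts.

**(A)** We have $|G|=q^{n^2}\prod_{i=1}^n(q^{2i}-1)$. Semisimple elements of $G$ with the same eigenvalues are conjugate, and the same holds in $K$.

For $G$, conjugacy over $\overline{\mathbb F}_q$ is seen by choosing symplectic eigenbases. It descends to $\mathbb F_q$ by Lang's theorem [SpS, I.3.4], because the centralizer is a product of general linear and symplectic groups, hence connected.

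**(B)** Let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$. Every representation over $\mathbb F_q$ of a group of order prime to $p$ lifts to a free $\mathcal O$-module [Se, §§14.4, 15.5].

**(C)** A complex representation of a compact group with an invariant nondegenerate symmetric form is defined over $\mathbb R$. One of dimension $2n$ with an invariant nondegenerate alternating form is conjugate into $K$ [BtD, II.6].

**(D)** The ring $H^*(K)$ is generated by $w_4(V),w_8(V),\dots,w_{4n}(V)$, the reductions mod 2 of the even Chern classes of $\mathbb C^{2n}$ [B].

## 3. Proof of the theorem

Fix a Sylow 2-subgroup $P$ of $G$ containing $Z$.

**Lemma 1.** *There is an embedding $P\subset K$ such that two elements of $P$ have the same eigenvalues in $K$ if and only if they have the same eigenvalues in $G$. Moreover $V|_Z=4(\theta_1+\dots+\theta_n)$.*

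*Proof.* By (B), lift the $P$-module $\mathbb F_q^{2n}$ to $\mathcal O^{2n}$. Lift the symplectic form to any alternating form and average it over $P$. The result reduces to the original form, so it is nondegenerate. An embedding $\overline{\mathbb Q}_p\subset\mathbb C$ and (C) now give $P\subset K$.

Reduction modulo $p$ carries the new eigenvalues to the old ones, and it is injective on roots of unity of 2-power order. This gives both assertions. ∎

For $s,t\in P$, write $s\sim t$ if they have the same eigenvalues. Frobenius permutes the eigenvalues of any matrix over $\mathbb F_q$, so
$$s^q\sim s\qquad\text{for all } s\in P. \tag{1}$$

**Lemma 2.** *There is $\Delta\in RO(K\times K)$ such that*

1. *$\Delta(s,t)=0$ whenever $s,t\in P$ and $s\not\sim t$;*
2. *$\Delta(1,1)=\prod_{i=1}^n(q^{2i}-1)$.*

*Proof.* We write (1) as $n$ polynomial equations and take their Bezoutian.

*The equations.* Let $s\in K$ have eigenvalues $x_1^{\pm1},\dots,x_n^{\pm1}$. Let $y_i(s)$ be its trace on $\Lambda^i\mathbb C^{2n}$. Let $z_i(s)$ be the $i$th elementary symmetric function of the numbers $b_j=x_j+x_j^{-1}-2$. The identity
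$$\sum_{i=0}^{2n}y_iX^i=\prod_{j=1}^n\big((1+X)^2+b_jX\big)=\sum_{i=0}^n z_iX^i(1+X)^{2n-2i}$$
shows that $y=(y_1,\dots,y_n)$ and $z=(z_1,\dots,z_n)$ differ by a unitriangular affine substitution over $\mathbb Z$. Each tuple determines the eigenvalues and consists of algebraically independent functions on $K$. Give $y_i$ and $z_i$ weight $i$.

Replacing $s$ by $s^q$ replaces $b_j$ by $C(b_j)$, where $C$ is the integer polynomial with $C(2\cos\alpha-2)=2\cos q\alpha-2$. Letting $\alpha\to0$ gives $C(b)=q^2b+O(b^2)$. By the fundamental theorem on symmetric polynomials,
$$z_i(s^q)=q^{2i}z_i(s)+(\text{an integer combination of monomials in $z(s)$ of weight}>i).$$
At $z(1)=0$, the Jacobian matrix of this polynomial map is triangular, with diagonal $q^2,q^4,\dots,q^{2n}$. Changing to the coordinates $y$, we obtain integer polynomials $f=(f_1,\dots,f_n)$ in $Y=(Y_1,\dots,Y_n)$ such that
$$y(s^q)-y(s)=f(y(s)),\qquad \det\frac{\partial f}{\partial Y}\big(y(1)\big)=\prod_{i=1}^n(q^{2i}-1). \tag{2}$$

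*The determinant.* Take a second set of variables $Y'$, and let $D(Y,Y')$ be the matrix of integer polynomials
$$D_{ij}=\frac{f_i(Y'_1,\dots,Y'_{j-1},Y_j,\dots,Y_n)-f_i(Y'_1,\dots,Y'_j,Y_{j+1},\dots,Y_n)}{Y_j-Y'_j}.$$
Then $D(Y,Y)=\partial f/\partial Y$, and telescoping gives
$$f(Y)-f(Y')=D(Y,Y')\,(Y-Y').$$
Put
$$\Delta(s,t)=\det D\big(y(s),y(t)\big).$$
Property 2 follows from (2). If $s,t\in P$, then $f(y(s))=f(y(t))=0$ by (1). So the matrix $D(y(s),y(t))$ kills the vector $y(s)-y(t)$, which is nonzero when $s\not\sim t$. This proves property 1.

*Reality.* Give $Y_j$ and $Y_j'$ weight $j$. Since $y_j(-s)=(-1)^jy_j(s)$ and $q$ is odd, every monomial of $f_i$ has weight $\equiv i\pmod 2$. Hence every monomial of $D_{ij}$ has weight $\equiv i-j$, and every monomial of $\det D$ has even weight.

The representation $\Lambda^j\mathbb C^{2n}$ carries an invariant nondegenerate $(-1)^j$-symmetric form. A monomial of even weight in $y(s),y(t)$ is therefore the character of a representation of $K\times K$ with an invariant nondegenerate symmetric form. By (C), $\Delta\in RO(K\times K)$. ∎

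Now define the subring
$$R=\{\phi\in RO(P):\ \phi(s)=\phi(t)\text{ whenever }s\sim t\}.$$
By (A), it contains the restrictions to $P$ of both $RO(G)$ and $RO(K)$.

**Lemma 3.** *For $\Gamma=G$ and for $\Gamma=K$, the image of $RO(\Gamma)$ has finite odd index in $R$.*

*Proof.* Define $I:RO(P)\to RO(\Gamma)$ as follows. For $\Gamma=G$, let $I$ be induction. For $\Gamma=K$, let
$$(I\phi)(s)=\frac1{|P|}\sum_{t\in P}\Delta(s,t)\,\phi(t).$$
This lies in $RO(K)$, since it is the character of the $P$-fixed part of the virtual real representation $\Delta\otimes\phi$ of $K\times P$.

In both cases, for $s\in P$, the value $(I\phi)(s)$ is a linear combination of the values $\phi(t)$ with $t\sim s$, with coefficients independent of $\phi$. Putting $u=(I1)|_P\in R$, we get
$$(I\phi)|_P=u\phi\qquad\text{for all }\phi\in R.$$
So the image of $RO(\Gamma)$ contains $uR$.

The integer $u(1)$ is odd. For $G$ it equals $[G:P]$, and for $K$ it equals $\Delta(1,1)/|P|=[G:P]/q^{n^2}$.

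Let $\zeta$ be a primitive $|P|$th root of unity, so that $\mathbb Z[\zeta]/(1-\zeta)=\mathbb F_2$. Then $u(s)\equiv u(1)\equiv1$ modulo $1-\zeta$ for every $s\in P$. The eigenvalues of multiplication by $u$ on the lattice $R$ are among the values $u(s)$. Its determinant is therefore odd, which means that $[R:uR]$ is finite and odd. ∎

**Proof of the Theorem.** For odd $N$, the identity $w(N\phi)=w(\phi)^N$ gives
$$w_k(N\phi)=w_k(\phi)+\big(\text{a polynomial in }w_1(\phi),\dots,w_{k-1}(\phi)\big).$$
So the classes of $\phi$ and those of $N\phi$ generate the same subring. By Lemma 3, $\mathrm{SW}(G)$ and $\mathrm{SW}(K)$ thus have the same image $S$ in $H^*(P)$, namely the subring generated by the classes of the elements of $R$. Since $P$ is a Sylow 2-subgroup, restriction gives $\mathrm{SW}(G)\cong S$.

By (D), $S$ is generated by the $n$ classes $w_{4i}(V|_P)$. By Lemma 1,
$$w(V|_Z)=\prod_{j=1}^n(1+v_j)^4=1+\mathcal E_1+\dots+\mathcal E_n.$$
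So these generators restrict to the algebraically independent elements $\mathcal E_1,\dots,\mathcal E_n$. Hence restriction maps $S$ isomorphically onto $\mathbb F_2[\mathcal E_1,\dots,\mathcal E_n]$. ∎

**Example.** For $G=\mathrm{SL}(2,3)$, the group $P$ is the quaternion group of order 8 and $y$ is the trace. Here $f(Y)=Y^3-4Y$, so
$$\Delta(s,t)=y(s)^2+y(s)y(t)+y(t)^2-4.$$
Thus $\Delta(1,1)=8$. For $\Gamma=K$ we get $u=y^2-3$, which has degree 1.

## 4. The explicit formulas

Identify $\mathrm{SW}(G)$ with its image in $H^*(Z)$. Let $g_i\in Z\cong\{\pm1\}^n$ have its first $i$ coordinates equal to $-1$ and the others equal to $1$. The following is the product formula of [MS, Theorem 3.6].

**Corollary.** *Let $\pi$ be a real representation of $G$ with character $\chi$. For $1\le k\le n$, put*
$$m_k=2^{-n}\sum_{i=0}^n c_{ki}\,\chi(g_i),\qquad\text{where}\quad\sum_i c_{ki}X^i=(1-X)^k(1+X)^{n-k}.$$
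*Then $m_k$ is a nonnegative integer divisible by 4, and*
$$w(\pi)=\prod_{\emptyset\ne J\subseteq\{1,\dots,n\}}\Big(1+\sum_{j\in J}v_j^4\Big)^{m_{|J|}/4}.$$

*Proof.* Let $|J|=k$ and $\theta_J=\prod_{j\in J}\theta_j$. The elements of $Z$ with exactly $i$ coordinates $-1$ are conjugate to $g_i$ in $G$, and the sum of $\theta_J$ over them is $c_{ki}$. So $\theta_J$ has multiplicity $m_k$ in $\pi|_Z$, and
$$w(\pi|_Z)=\prod_{J\neq\emptyset}\Big(1+\sum_{j\in J}v_j\Big)^{m_{|J|}}.$$
By the Theorem, this is a fourth power in $\mathbb F_2[v_1,\dots,v_n]$. The linear factors are distinct irreducibles, so unique factorization gives $4\mid m_k$. ∎

For $n=1$ the formula reads $w(\pi)=(1+\mathcal E_1)^{(\chi(1)-\chi(g_1))/8}$. For $n=2$ it reads
$$w(\pi)=(1+\mathcal E_1+\mathcal E_2)^{r_1}(1+\mathcal E_1)^{r_2},$$
where
$$r_1=\frac{\chi(1)-\chi(g_2)}{16},\qquad r_2=\frac{\chi(1)-2\chi(g_1)+\chi(g_2)}{16}.$$

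For general $n$, the Theorem shows that $w_4(\pi)$ is a multiple of $\mathcal E_1$ and that $w_8(\pi)$ is a combination of $\mathcal E_2$ and $\mathcal E_1^2$. Restricting to $\mathrm{Sp}(2,q)$ and $\mathrm{Sp}(4,q)$ determines the coefficients:
$$w_4(\pi)=\frac{\chi(1)-\chi(g_1)}8\,\mathcal E_1\quad(n\ge1),\qquad w_8(\pi)=r_1\mathcal E_2+\binom{r_1+r_2}{2}\mathcal E_1^2\quad(n\ge2).$$

These are the universal formulas of [MS, Theorem 1.2], except that the coefficient $\binom{r_1}2+\binom{r_2}2$ printed there omits the cross term $r_1r_2$. The stability theorem for the full cohomology ring [MS, Theorem 1.4] is a separate result, which is neither used nor reproved here.
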